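\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}

\newcommand{\ba}{{\mathbf a}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

\begin{document}

\title[Voutier's periodic Jacobi-Perron algorithms]{A short proof of Voutier's theorem on periodic Jacobi-Perron algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each pair of integers $m \geq n \geq 2$, Voutier constructed infinitely many
purely periodic Jacobi-Perron expansions of dimension $n$ and period length $m$,
and found their Hasse-Bernstein units. We give a short, self-contained proof of
his theorem, based on one polynomial division and one inequality. The proof also
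covers cases in which a lemma used in the original argument fails.
\end{abstract}

\maketitle

\section{Introduction}

The Jacobi-Perron Algorithm (JPA) extends continued fractions from real numbers
to real vectors. General accounts can be found in \cite{B,S}.

Fix $n \geq 2$ and a starting vector $\balpha^{(0)} \in \bbR^{n-1}$. Given
$\balpha^{(\nu)}=( \alpha_{1}^{(\nu)},\ldots,\alpha_{n-1}^{(\nu)} )$, split it
into integer and fractional parts,
\[
\balpha^{(\nu)}=\ba^{(\nu)}+\left( \theta_{1},\ldots,\theta_{n-1} \right),
\]
with $\ba^{(\nu)}=( a_{1}^{(\nu)},\ldots,a_{n-1}^{(\nu)} ) \in \bbZ^{n-1}$ and
$0 \leq \theta_{i}<1$. If $\theta_{1} \neq 0$, put
\begin{equation}
\label{eq:jpa}
\balpha^{(\nu+1)}=\frac{1}{\theta_{1}} \left( \theta_{2},\ldots,\theta_{n-1},1 \right).
\end{equation}
The resulting sequence is the {\it JPA expansion} of $\balpha^{(0)}$. The case
$n=2$ gives the usual continued fraction, the case $n=3$ is due to Jacobi
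\cite{J}, and the general case to Perron \cite{P}.

An expansion is {\it periodic} if, for some $\ell \geq 1$, we have
$\balpha^{(\nu+\ell)}=\balpha^{(\nu)}$ for all large $\nu$. The least such $\ell$
is its {\it period length}. It is {\it purely periodic} if the equality holds for
all $\nu \geq 0$. For a purely periodic expansion of a vector of algebraic
integers, the product
\[
\epsilon=\prod_{\nu=0}^{\ell-1} \alpha_{n-1}^{(\nu)}
\]
is a unit \cite{BH}, known as the {\it Hasse-Bernstein unit}.

For $n=2$, Lagrange's theorem says which expansions are periodic. No such
description is known for $n \geq 3$, and much of the literature is devoted to
constructing examples. Paysant-Le Roux and Dubois \cite{PD} found a basis with
periodic expansion in every real number field. For $n=3$, Levesque and Rhin
\cite{LR} gave two families with unbounded period lengths, and Adam \cite{A}
carried these over to higher dimensions. Voutier \cite{V} obtained families for
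every $n \geq 2$ and every period length $m \geq n$. His theorem is the subject
of this note. We know of no earlier proof of it other than his own. Numbered
references to \cite{V} are to the arXiv version.

\section{Results}

Let $n \geq 2$ and let $c_{0},\ldots,c_{n-1}$ be integers satisfying
\begin{equation}
\label{eq:hyp}
1=c_{0} \leq c_{n-1}
\quad \text{and} \quad
0 \leq c_{1} \leq \cdots \leq c_{n-1}.
\end{equation}
For $0 \leq i \leq n-1$, define non-negative integers $u_{i,k}$ by
\begin{equation}
\label{eq:recur}
u_{i,k}=\delta_{i,k} \quad (0 \leq k<n),
\qquad
u_{i,k}=\sum_{j=0}^{n-1} c_{j}u_{i,k-n+j} \quad (k \geq n),
\end{equation}
where $\delta_{i,k}$ is the Kronecker delta.

\begin{theorem}[Voutier]
\label{thm:1}
Assume \eqref{eq:hyp} and let $m \geq n$ and $t \geq 1$ be integers. Put
$b_{j}=u_{j,m}t+c_{j}$ and write $\omega$ for the unique positive root of
\[
f(X)=X^{n}-b_{n-1}X^{n-1}-\cdots-b_{1}X-b_{0}.
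\]
Then the vector $\balpha^{(0)}=\left( \alpha_{1},\ldots,\alpha_{n-1} \right)$ given by
\begin{equation}
\label{eq:alpha}
\alpha_{i}=\sum_{j=0}^{i} b_{j}\omega^{j-i}
\end{equation}
has a purely periodic JPA expansion. Its period length is $m$, its integer parts
are listed in Table~$\ref{table:a}$, and its Hasse-Bernstein unit is
\[
\epsilon=\sum_{i=0}^{n-1} u_{i,m}\omega^{i}.
\]
\end{theorem}

\begin{table}[ht]
\begin{tabular}{ll}
\hline
$\nu \bmod m$      & $\ba^{(\nu)}$ \\ \hline
$0$                & $\left( b_{1},\ldots,b_{n-1} \right)$ \\
$1,\ldots,m-n+1$   & $\left( c_{1},\ldots,c_{n-1} \right)$ \\
$m-n+2,\ldots,m-1$ & $\left( c_{1},\ldots,c_{m-\nu},b_{m-\nu+1},\ldots,b_{n-1} \right)$ \\ \hline
\end{tabular}
\medskip
\caption{The integer parts (the last row is absent if $n=2$)}
\label{table:a}
\end{table}

\begin{remark}
The proof in \cite{V} works with the $n$ sequences $u_{i,k}$ coefficient by
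coefficient. It uses a lemma on the root of $f(X)$, a set of relations and a set
of inequalities among the $u_{i,k}$, an induction to find $\balpha^{(1)}$, and
two further inductions along the period.

We work with the single increasing real sequence $U_{k}=\sum_{i} u_{i,k}\omega^{i}$.
The formula for $\balpha^{(1)}$ comes from a polynomial division, with no
induction (Lemma~\ref{lem:id}). The fractional parts are bounded using only the
recurrence and the monotonicity of $U_{k}$, and Lemma~\ref{lem:id} carries this
bound over to the steps that involve the $b_{j}$ (Lemma~\ref{lem:ineq}). As a
result, we need none of the three preliminary lemmas of \cite{V}. In particular,
we never compare the $b_{j}$ with one another, which is a point where the
original argument has a gap (see Section~\ref{subsect:coeffs}).
\end{remark}

\begin{remark}
The vectors in Section~\ref{sect:proof} are necessarily those found in
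\cite[\S\S4.3--4.4]{V}, here in a homogeneous notation of the kind used by Perron
\cite{P}. The statement of Lemma~\ref{lem:id}, and the use of $f(\omega)=0$ to
eliminate $t$ from it, are in \cite[\S4.2]{V}. The telescoping product for
$\epsilon$ is in \cite[\S4.5]{V}. Our division is a classical property of
Bezoutians in disguise (see Section~\ref{subsect:bez}).
\end{remark}

\section{Preliminary Lemmas}

We have $b_{j} \geq c_{j} \geq 0$ and $b_{0} \geq 1$, so $f(x)/x^{n}$ increases
strictly from $-\infty$ to $1$ on $x>0$. Hence $\omega$ exists and is unique.
We use \eqref{eq:alpha} for $i=0$ too. Together with $f(\omega)=0$, it gives
\begin{equation}
\label{eq:horner}
\alpha_{i}=b_{i}+\alpha_{i-1}/\omega \quad (1 \leq i \leq n-1),
\qquad
\alpha_{n-1}=\omega.
\end{equation}
In particular, $\omega>b_{n-1} \geq 1$. Now put
\[
P(X)=X^{n}-\sum_{j=0}^{n-1} c_{j}X^{j},
\qquad
R_{k}(X)=\sum_{i=0}^{n-1} u_{i,k}X^{i},
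\qquad
U_{k}=R_{k}(\omega).
\]
Then $f=P-tR_{m}$, and \eqref{eq:recur} says that $R_{k}$ is the remainder of
$X^{k}$ on division by $P$. It also gives
\begin{equation}
\label{eq:U}
U_{k}=\omega^{k} \quad (0 \leq k<n),
\qquad
U_{k}=\sum_{j=0}^{n-1} c_{j}U_{k-n+j} \quad (k \geq n).
\end{equation}
Since $\omega>1$ and $c_{0},c_{n-1} \geq 1$, we have $1=U_{0}<U_{1}<U_{2}<\cdots$.

The numerators in the JPA expansion will be the positive numbers
\begin{equation}
\label{eq:x}
x_{i,k}=
\begin{cases}
c_{i}U_{k}+c_{i-1}U_{k-1}+\cdots+c_{0}U_{k-i} & \text{if $i \leq k$,} \\
\omega^{k}\alpha_{i} & \text{if $i>k$,}
\end{cases}
\end{equation}
where $0 \leq i \leq n-1$ and $k \geq 0$. By \eqref{eq:horner} and \eqref{eq:U},
\begin{equation}
\label{eq:ends}
x_{0,k}=U_{k}
\quad \text{and} \quad
x_{n-1,k}=U_{k+1}.
\end{equation}

The first lemma is the identity that closes up the period.

\begin{lemma}
\label{lem:id}
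For $0 \leq i \leq n-2$, we have $x_{i,m-1}/U_{m}=\alpha_{i}/\omega$.
\end{lemma}

\begin{proof}
Let $C=\sum_{j=0}^{i} c_{j}X^{j}$ and $G=\sum_{j=0}^{i} c_{j}R_{m-1-i+j}$, so that
$G(\omega)=x_{i,m-1}$. Both $X^{i+1}G$ and $CR_{m}$ are congruent to $X^{m}C$
modulo $P$, and both have degree at most $n+i$. Hence
\begin{equation}
\label{eq:div}
X^{i+1}G=CR_{m}+PQ
\end{equation}
for a polynomial $Q$ of degree at most $i$. Modulo $X^{i+1}$ we have
$P \equiv -C$, so $X^{i+1}$ divides $C \left( R_{m}-Q \right)$. As $C(0)=1$, it
divides $R_{m}-Q$, and therefore $Q=\sum_{j=0}^{i} u_{j,m}X^{j}$. Since
$P(\omega)=tU_{m}$, evaluating \eqref{eq:div} at $\omega$ gives
\[
\omega^{i+1}x_{i,m-1}=U_{m} \left( C(\omega)+tQ(\omega) \right)
=U_{m}\omega^{i}\alpha_{i}.
\qedhere
\]
\end{proof}

The second lemma will identify all the integer parts.

\begin{lemma}
\label{lem:ineq}
For $0 \leq i \leq n-2$ and $k \geq 0$, we have $x_{i,k}<U_{k+1}$.
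\end{lemma}

\begin{proof}
First let $k \geq n-1$. In the recurrence
$U_{k+1}=\sum_{j=0}^{n-1} c_{n-1-j}U_{k-j}$, discard the terms with $j>i$, the
last of which is positive. This gives
\[
U_{k+1}-x_{i,k}
> \sum_{j=0}^{i} \left( c_{n-1-j}-c_{i-j} \right) U_{k-j}
\geq U_{k-i} \sum_{j=0}^{i} \left( c_{n-1-j}-c_{i-j} \right),
\]
because $c_{n-1-j} \geq c_{i-j}$ and $U_{k-j}>U_{k-i}$ for $j<i$, while the term
with $j=i$ is unchanged. The last sum can be regrouped as
\[
\left( c_{n-1}-c_{0} \right)+\sum_{j=1}^{i} \left( c_{n-2-i+j}-c_{j} \right),
\]
which is non-negative by \eqref{eq:hyp}. So the lemma holds for $k \geq n-1$.

In particular, it holds for $k=m-1$, where by Lemma~\ref{lem:id} it says that
$\alpha_{i}<\omega$. If now $k \leq n-2$, then \eqref{eq:U}, \eqref{eq:x} and
$c_{j} \leq b_{j}$ give
\[
x_{i,k} \leq \omega^{k}\alpha_{i}<\omega^{k+1}=U_{k+1}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}
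\label{sect:proof}

\subsection{From $\balpha^{(\nu)}$ to $\balpha^{(\nu+1)}$}

Put $\bbeta_{m}=\balpha^{(0)}$ and
\[
\bbeta_{k}=\frac{1}{U_{k}} \left( x_{1,k},\ldots,x_{n-1,k} \right)
\quad (0 \leq k \leq m-1).
\]
We show that the algorithm runs through $\bbeta_{m},\bbeta_{m-1},\ldots,\bbeta_{0}$.

Let $1 \leq k \leq m$ and let $\bd_{k}$ be the vector listed in
Table~\ref{table:a} for $\nu=m-k$. Then
\begin{equation}
\label{eq:split}
\bbeta_{k}=\bd_{k}+\frac{1}{U_{k}} \left( x_{0,k-1},\ldots,x_{n-2,k-1} \right).
\end{equation}
Indeed, for $k=m$ this is \eqref{eq:horner} combined with Lemma~\ref{lem:id}.
For $k<m$ it says that, for $1 \leq i \leq n-1$,
\[
x_{i,k}-x_{i-1,k-1}=
\begin{cases}
c_{i}U_{k} & \text{if $i \leq k$,} \\
b_{i}U_{k} & \text{if $i>k$.}
\end{cases}
\]
The first line is read off from \eqref{eq:x}. The second is \eqref{eq:horner}
multiplied by $\omega^{k}$, which equals $U_{k}$ because $k<i<n$.

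By Lemma~\ref{lem:ineq}, every coordinate of the last term in \eqref{eq:split}
lies strictly between $0$ and $1$. So $\bd_{k}$ is the integer part of
$\bbeta_{k}$, and \eqref{eq:jpa} sends $\bbeta_{k}$ to
\[
\frac{1}{x_{0,k-1}} \left( x_{1,k-1},\ldots,x_{n-2,k-1},U_{k} \right),
\]
which is $\bbeta_{k-1}$ by \eqref{eq:ends}. Thus $\balpha^{(\nu)}=\bbeta_{m-\nu}$
for $0 \leq \nu \leq m$. Since $\bbeta_{0}=\balpha^{(0)}$ by \eqref{eq:x}, the
expansion is purely periodic, with the integer parts in Table~\ref{table:a}.

\subsection{The period length}

By \eqref{eq:recur} and $c_{n-1} \geq 1$, we have $u_{n-1,m} \geq u_{n-1,n-1}=1$,
so $b_{n-1}>c_{n-1}$. The table now shows that
$a_{n-1}^{(\nu)}>a_{n-1}^{(\nu+1)}$ exactly when $m$ divides $\nu$. Hence there
is no period shorter than $m$.

\subsection{The Hasse-Bernstein unit}

By \eqref{eq:horner}, $\alpha_{n-1}=\omega$ and
$\alpha_{i-1}=\omega \left( \alpha_{i}-b_{i} \right)$, so the $\alpha_{i}$ are
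algebraic integers. For $k<m$, the last coordinate of $\bbeta_{k}$ is
$U_{k+1}/U_{k}$, and $\bbeta_{0},\ldots,\bbeta_{m-1}$ are the vectors in one
period. Therefore
\[
\epsilon=\prod_{k=0}^{m-1} \frac{U_{k+1}}{U_{k}}=U_{m}
=\sum_{i=0}^{n-1} u_{i,m}\omega^{i},
\]
and Theorem~\ref{thm:1} is proved. \qed

\begin{remark}
One can see that $\epsilon$ is a unit without appealing to \cite{BH}. As
$P(0)=-1$, the class of $X$ in $\bbZ[X]/(P)$ is invertible, and hence so is that
of $R_{m}$. Writing $AR_{m}+BP=1$ with $A,B \in \bbZ[X]$, we get
$\epsilon \left( A(\omega)+tB(\omega) \right)=1$.
\end{remark}

\section{Remarks on $f(X)$ in Theorem~\ref{thm:1}}

Nothing in this section is needed for the proof.

\subsection{Coefficients of $f(X)$}
\label{subsect:coeffs}

In \cite[\S4.1]{V}, $\ba^{(0)}$ is found by applying \cite[Lemma~2]{V} to $f(X)$.
This requires $b_{1} \leq \cdots \leq b_{n-1}$, which is deduced from the
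inequalities $u_{1,m} \leq \cdots \leq u_{n-1,m}$ stated in \cite[Lemma~4(c)]{V}.
These can fail. Take $n=4$, $m=5$ and
$\left( c_{0},c_{1},c_{2},c_{3} \right)=(1,0,0,1)$. Then $P=X^{4}-X^{3}-1$ and
$R_{5}=X^{3}+X+1$, so
\[
f(X)=X^{4}-(t+1)X^{3}-tX-(t+1)
\]
has $b_{1}=t>0=b_{2}$.

Knowing that $b_{n-1}$ is a largest coefficient would not be enough to repair
this step. For $\left( b_{0},b_{1},b_{2},b_{3} \right)=(1,1,0,1)$, the positive
root of $X^{4}-X^{3}-X-1$ is $(1+\sqrt{5})/2$, and \eqref{eq:alpha} gives
$\alpha_{2}=1$, whose integer part is not $b_{2}$. The theorem is nevertheless
correct as stated, since Lemma~\ref{lem:id} lets us derive the bound
$\alpha_{i}<\omega$ from the ordering of the $c_{j}$ alone.

\subsection{The Bezoutian of $f(X)$ and $R_{m}(X)$}
\label{subsect:bez}

By \eqref{eq:div}, the polynomial $G$ in the proof of Lemma~\ref{lem:id} is the
coefficient of $Y^{i}$ in the Bezoutian
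\[
\frac{P(X)R_{m}(Y)-P(Y)R_{m}(X)}{X-Y}.
\]
The description of such coefficients as remainders modulo $P$ is a form of
Barnett's factorisation of the Bezout matrix \cite{Ba}; see \cite{HF} for a survey
of Bezoutians. Replacing $P$ by $f=P-tR_{m}$ leaves the Bezoutian unchanged. This
explains Voutier's observation in \cite[\S4.2]{V} that $\balpha^{(1)}$ has an
expression in $\omega$ in which $t$ does not appear.

\end{document}
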